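\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\BDiff}{BDiff}
\DeclareMathOperator{\UDiff}{UDiff}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\PMod}{PMod}
\DeclareMathOperator{\PConf}{PConf}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Z}{\mathbb{Z}}

\title{One triangle group determines the sections of the\\ universal $n$-pointed surface bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
L.~Chen proved that the universal bundle of genus $g$ surfaces with $n$ ordered points has exactly $n$ sections up to homotopy when $g>2$, and exactly $2n$ when $g=2$. We give a short proof that treats all $g>1$ together and uses no cohomology. It rests on two properties of the $(2,2g+2,2g+2)$ triangle group: its nontrivial elements have cyclic centralizers, and an endomorphism that induces the identity on its abelianization is inner. The same proof counts the sections over every subgroup of the mapping class group that contains a certain abelian group of order $4g+4$. This includes the hyperelliptic case.
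\end{abstract}

\tableofcontents

\section{Introduction}

Let $S_g$ be a closed oriented surface of genus $g>1$ with distinct marked points $x_1,\dots,x_n$. Write $\Diff(S_{g,n})$ for the group of orientation-preserving diffeomorphisms that fix each $x_i$. Its classifying space is the base of the universal $n$-pointed surface bundle
\begin{equation}\label{bundle}
S_g\to \UDiff(S_{g,n})\to \BDiff(S_{g,n}).
\end{equation}
Each point $x_i$ gives a section $s_i$. The following theorem of Chen \cite[Theorem 1.1]{Chen16} settled a conjecture of Hain. The purpose of this paper is to prove it more simply.

\begin{thm}[\bf The sections of the universal bundle]\label{main}
Let $n\ge 0$. If $g>2$, then each section of \eqref{bundle} is homotopic to exactly one of $s_1,\dots,s_n$. If $g=2$, then the sections of \eqref{bundle} fall into exactly $2n$ homotopy classes.
\end{thm}

Chen's proof has two halves. The first classifies the homomorphisms with noncyclic image from the pure surface braid group $PB_n(S_g)$ to $\pi_1(S_g)$, by computing cup products on the configuration space. The second decides which homomorphisms come from sections. It runs through four possible types of image, using the action of the mapping class group on isotropic subspaces of $H^1$, the Hopf property of surface groups, and the nonsplitting of the Birman exact sequence.

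Chen later shortened the first half \cite{Chen25}, replacing the cup product analysis by the nonvanishing of an Euler class. That argument, followed by the second half of \cite{Chen16}, is the simplest earlier proof that we know. For $g\ge 6$ one can instead use the classification of homomorphisms between mapping class groups by Aramayona--Souto \cite{AS}, as noted in \cite{Chen16}. Holomorphic and arithmetic counterparts of Theorem \ref{main} are due to Earle--Kra \cite{EK}, Hain \cite{Hain} and Luo--Watanabe \cite{LW}.

Our proof needs no Euler class, no cup product, no action on homology, no Hopf property and no classification of subgroups of $\pi_1(S_g)$. One triangle group does the work of all of them, and the only computation beyond its abelianization and an Euler characteristic is the trace of a $2\times2$ matrix. Chen's classification of homomorphisms $PB_n(S_g)\to\pi_1(S_g)$ is neither used nor reproved.

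\subsection{The plan of the proof}

Put $\Pi=\pi_1(S_g)$. A section amounts to a homomorphism of mapping class groups $p:\PMod_{g,n}\to\Mod_{g,1}$ that commutes with the projections to $\Mod_g$. We determine $p$ in three steps.
\begin{enumerate}
\item The map $p$ kills the pure braids supported in a disk. So it descends to the fiber product of $n$ copies of $\Mod_{g,1}$ over $\Mod_g$. In other words, the marked points may collide.
\item On the diagonal copy of $\Mod_{g,1}$, where all the points coincide, it is an inner automorphism.
\item It therefore maps $\Pi^n$ onto $\Pi$, and this forces it to depend on one coordinate only.
\end{enumerate}

Parts of this outline are known. The passage from sections to homomorphisms, and the recovery of a homomorphism from its restriction to the point-pushing subgroup, are in \cite{Chen16}. The use of cyclic centralizers to descend from $PB_n(S_g)$ to $\Pi^n$, and then to one factor, is in \cite{Chen25}. In the arithmetic setting, Luo--Watanabe \cite{LW} also extend across the collisions and restrict to the diagonal, and then apply a theorem of Mochizuki. Our contribution is the way Steps 1 and 2 are proved.

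\subsection{The key ingredient: a triangle group}

Put $m=2g+2$ and
\begin{equation}\label{presentation}
\Delta=\langle\, a,b,c \mid a^2=b^m=c^m=abc=1\,\rangle .
\end{equation}
The abelianization of $\Delta$ is the noncyclic group $F=\Z/2\times\Z/m$. In Lemma \ref{embed} we realize $F$ as a subgroup of $\Mod_g$ whose preimage in $\Mod_{g,1}$ is $\Delta$. Step 1 comes from the fact that a nontrivial element of $\Delta$ has a cyclic centralizer, which cannot map onto $F$. This is a variant of the classical torsion argument for $n=0$ \cite[Corollary 5.11]{FM}. Step 2 comes from the following form of the classical rigidity of triangle groups, which we prove directly.

\begin{thm}[\bf The rigidity of $\Delta$]\label{rigid}
An endomorphism of $\Delta$ that induces the identity on $F$ is an inner automorphism.
\end{thm}

\subsection{Other section problems}

The three steps use no elements of $\Mod_g$ outside $F$, so they prove more. For a subgroup $G\le\Mod_g$, let $B_{G,n}$ be the covering space of $\BDiff(S_{g,n})$ that corresponds to the preimage of $G$. Define $B'_{G,n}$ in the same way from the group of diffeomorphisms that may permute the marked points. Both spaces carry a universal $S_g$-bundle. Write $Z(G)$ for the center of $G$.

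\begin{thm}[\bf The sections over subgroups containing $F$]\label{general}
Let $g>1$ and $F\le G\le \Mod_g$.

1) For $n\ge0$, the homotopy classes of sections over $B_{G,n}$ are in bijection with $\{1,\dots,n\}\times Z(G)$. The class of $s_i$ corresponds to $(i,1)$.

2) For $n>1$, there is no section over $B'_{G,n}$.
\end{thm}

The cases where $G$ is $\Mod_g$ or the hyperelliptic mapping class group are in \cite{Chen16}. See also Watanabe \cite{Wat} for algebraic sections in the hyperelliptic case.

\section{The translation into a lifting problem}

In this section, we collect standard facts and restate Theorem \ref{general} 1) as a theorem about groups, following \cite[Section 2]{Chen16}.

\subsection{The mapping class groups}

Let $\PMod_{g,n}=\pi_0\Diff(S_{g,n})$, and let $\Mod_{g,n}$ be the larger group whose elements may permute the marked points. A bar denotes the image of a mapping class in $\Mod_g=\Mod_{g,0}$. Let $\PConf_n(S_g)\subset S_g^n$ be the space of $n$-tuples of distinct points, so that $PB_n(S_g)=\pi_1(\PConf_n(S_g))$.

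Fix a closed disk $D\subset S_g$ whose interior contains the marked points and the base point of $\Pi$. Paths in $D$ identify each $\pi_1(S_g,x_i)$ with $\Pi$. We use the following facts.

\begin{itemize}
\item[(M1)] (Earle--Eells \cite{EE}.) The space $\BDiff(S_{g,n})$ is a $K(\PMod_{g,n},1)$. Its unordered version is a $K(\Mod_{g,n},1)$.

\item[(M2)] (Dehn--Nielsen--Baer \cite[Chapter 8]{FM}.) The action on $\Pi$ identifies $\Mod_{g,1}$ with the group $\Aut^+(\Pi)$ of orientation-preserving automorphisms, and $\Mod_g$ with $\Aut^+(\Pi)/\Pi$. Here $\Pi$ is embedded as the inner automorphisms. In particular, an element of $\Mod_{g,1}$ is determined by its conjugation action on $\Pi$.

\item[(M3)] (Birman \cite[Theorem 9.1]{FM}.) Point pushing gives an exact sequence
\[
1\to PB_n(S_g)\to\PMod_{g,n}\to\Mod_g\to1 .
\]
Let $p_i:\PMod_{g,n}\to\Mod_{g,1}$ be the action on $\pi_1(S_g,x_i)=\Pi$. Its restriction $PB_n(S_g)\to\Pi$ is induced by the $i$th coordinate projection.

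\item[(M4)] (\cite[Section 3.4]{FM}.) The center of $\Mod_g$ is trivial for $g>2$ and has order $2$ for $g=2$.
\end{itemize}

\subsection{The translation of Theorems \ref{main} and \ref{general}}

Fix $G\le\Mod_g$. Let $\Gamma\le\PMod_{g,n}$ and $E\le\Mod_{g,1}$ be its preimages. For Theorem \ref{main}, the reader may take $G=\Mod_g$ throughout. A \emph{lift} is a homomorphism $p:\Gamma\to E$ such that $\overline{p(f)}=\bar f$ for all $f\in\Gamma$. For example, each $p_i$ restricts to a lift, which we also call $p_i$.

By (M1), the total space of the bundle over $B_{G,n}$ is aspherical, and its fundamental group is an extension of $\Gamma$ by $\Pi$. By (M2), the projection to $\Gamma$ and the conjugation action on $\Pi$ identify this group with the fiber product $\Gamma\times_G E$. So the splittings of the extension are the graphs of the lifts. For a bundle with aspherical base and fiber, homotopy classes of sections correspond to splittings up to conjugation by the fundamental group of the fiber. We obtain a bijection
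\begin{equation}\label{dictionary}
\{\text{homotopy classes of sections over }B_{G,n}\}
\ \longleftrightarrow\
\{\text{lifts}\}/\text{conjugation by }\Pi ,
\end{equation}
which takes $s_i$ to $p_i$. The same holds over $B'_{G,n}$, with $\Gamma$ replaced by the preimage $\Gamma'$ of $G$ in $\Mod_{g,n}$.

\begin{rem}
It does not matter whether homotopies are required to pass through sections. Indeed, suppose that $w\in\Gamma\times_GE$ conjugates a splitting $\sigma$ to another splitting. Then the image $z$ of $w$ in $\Gamma$ is central, so $w\sigma(z)^{-1}\in\Pi$ has the same effect on $\sigma$.
\end{rem}

\begin{thm}[\bf The classification of lifts]\label{lifts}
Let $g>1$, $n\ge0$ and $F\le G\le\Mod_g$. The lifts are exactly the maps
\[
f\mapsto h\,p_i(f)\,h^{-1},\qquad 1\le i\le n,\quad h\in E,\quad \bar h\in Z(G).
\]
The pair $(i,h)$ is determined by the lift.
\end{thm}

\begin{proof}[\bf Proof of Theorems \ref{main} and \ref{general} 1) assuming Theorem \ref{lifts}]
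Conjugation by $\gamma\in\Pi$ replaces $(i,h)$ by $(i,\gamma h)$. So the classes in \eqref{dictionary} correspond to the pairs $(i,\bar h)$, which is Theorem \ref{general} 1). For Theorem \ref{main}, take $G=\Mod_g$ and apply (M4).
\end{proof}

\section{The rigidity of the triangle group $\Delta$}

In this section, we place $\Delta$ inside $\Mod_{g,1}$ and prove Theorem \ref{rigid}.

\subsection{The embedding of $\Delta$ in $\Mod_{g,1}$}

Since $m>4$, the hyperbolic plane $\mathbb H^2$ is tiled by regular $m$-gons with $m$ tiles at each vertex. Fix a tile $Q$ and an edge of $Q$. By Poincar\'e's polygon theorem, the group of orientation-preserving symmetries of the tiling is a discrete subgroup of $\mathrm{PSL}_2(\mathbb R)$ with presentation \eqref{presentation}; see \cite[Sections 9.8 and 10.6]{Bea}. Here $a$ is the half-turn about the midpoint of the edge, while $b$ and $c$ are rotations through $2\pi/m$ about the center of $Q$ and an endpoint of the edge. The group $\Delta$ is transitive on edges, on tiles and on vertices, with stabilizers $\langle a\rangle$, $\langle b\rangle$ and $\langle c\rangle$. We recall two standard properties.

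\begin{itemize}
\item[(T1)] An element of finite order in $\Delta$ is conjugate to a power of $a$, $b$ or $c$. Indeed, it fixes a point, so it preserves an edge, a tile or a vertex.
\item[(T2)] A nontrivial element of $\Delta$ has cyclic centralizer in $\Delta$. Indeed, its centralizer in $\mathrm{PSL}_2(\mathbb R)$ is isomorphic to $\mathbb R$ or to the circle, and $\Delta$ is discrete.
\end{itemize}

Since $m$ is even, the abelianization of $\Delta$ is given by
\begin{equation}\label{ab}
\Delta\to F=\Z/2\times\Z/m,\qquad a\mapsto(1,0),\quad b\mapsto(0,1),\quad c\mapsto(1,-1).
\end{equation}

\begin{lem}\label{embed}
There is an embedding $\Delta\le\Mod_{g,1}$ under which $[\Delta,\Delta]=\Pi$. Thus $F=\Delta/\Pi$ is a subgroup of $\Mod_g$, and its preimage in $\Mod_{g,1}$ is $\Delta$.
\end{lem}

\begin{proof}
The elements $a,b,c$ keep their orders in $F$. By (T1), the kernel $[\Delta,\Delta]$ of \eqref{ab} is torsion-free, so it acts freely on $\mathbb H^2$. It has index $2m$, so the quotient is a closed oriented surface with $2$ vertices, $m$ edges and $2$ tiles. The Euler characteristic is $4-m=2-2g$. Identify this surface with $S_g$, and $[\Delta,\Delta]$ with $\Pi$.

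Elements of $\Delta$ descend to orientation-preserving isometries of $S_g$. Hence conjugation defines a homomorphism $\Delta\to\Aut^+(\Pi)=\Mod_{g,1}$ that extends the embedding of $\Pi$. It is injective by (T2), since $\Pi$ is not cyclic.
\end{proof}

\subsection{The proof of Theorem \ref{rigid}}

\begin{proof}[\bf Proof of Theorem \ref{rigid}]
Let $\phi:\Delta\to\Delta$ induce the identity on $F$. By (T1), each of $\phi(a),\phi(b),\phi(c)$ is conjugate to a power of $a$, $b$ or $c$. Since $m$ is even, none of the three elements of $F$ listed in \eqref{ab} is a multiple of another. Moreover, $\langle a\rangle$, $\langle b\rangle$ and $\langle c\rangle$ inject into $F$. Therefore $\phi(a),\phi(b),\phi(c)$ are conjugate in $\Delta$ to $a,b,c$ respectively.

After composing with an inner automorphism, we may assume that $\phi(b)=b$. Then $\phi(a)$ is the half-turn about the midpoint $y$ of some edge of the tiling, and $\phi(a)b=\phi(c)^{-1}$ is conjugate to $c^{-1}=ab$.

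Let $u$ be any half-turn whose center is at distance $d$ from the center of $Q$. Choose upper half-plane coordinates in which the centers of $u$ and $Q$ are $e^d\sqrt{-1}$ and $\sqrt{-1}$. Then, with $\theta=\pm\pi/m$,
\[
u=\pm\begin{pmatrix}0&e^{d}\\-e^{-d}&0\end{pmatrix},\qquad
b=\pm\begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{pmatrix},\qquad
|\tr(ub)|=2\sin(\pi/m)\cosh d .
\]
So the conjugacy class of $ub$ determines $d$. Taking $u=a$ and $u=\phi(a)$, we see that $y$ lies on the inscribed circle of $Q$. Hence $y$ is the midpoint of an edge of $Q$, and $\phi(a)=b^kab^{-k}$ for some $k$. Since $a$ and $b$ generate $\Delta$, the map $\phi$ is conjugation by $b^k$.
\end{proof}

\section{Applications of Theorem \ref{rigid}}

In this section, we prove Theorem \ref{lifts} and deduce the unordered and hyperelliptic cases. We assume that $F\le G$, so that $\Pi\le\Delta\le E$.

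\subsection{The proof of Theorem \ref{lifts}}

For $n\ge1$, put
\[
E_n=\{(e_1,\dots,e_n)\in E^n : \bar e_1=\dots=\bar e_n\},\qquad P=(p_1,\dots,p_n):\Gamma\to E_n .
\]
The group $E_n$ is an extension of $G$ by $\Pi^n$. The next lemma is a form of a theorem of Goldberg \cite{Gol}. We include the usual general position argument.

\begin{lem}\label{collide}
The map $P$ is surjective. Its kernel is normally generated by elements of $PB_n(S_g)$ that have representatives supported in $D$.
\end{lem}

\begin{proof}
Since $P$ induces the identity on $G$, it is enough to treat its restriction $PB_n(S_g)\to\Pi^n$. By (M3), this restriction is induced by the inclusion $\PConf_n(S_g)\subset S_g^n$. The complement is the union of the diagonals $\{y_i=y_j\}$, which have codimension $2$ and meet one another in codimension $4$.

A generic loop in $S_g^n$ misses the diagonals, which gives surjectivity. A generic null-homotopy meets them transversely at finitely many points, each on a single diagonal. So the kernel is normally generated by meridians of the diagonals. The part of one diagonal that lies on no other is a copy of the connected space $\PConf_{n-1}(S_g)$. We can therefore slide a meridian until all $n$ points stay in the interior of $D$. Thus it is conjugate to a braid in $D$, and pushing along such a braid is supported in $D$.
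\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{lifts}]
Let $p$ be a lift. If $n=0$, then $\Gamma=G$, and the composition $\Delta\to F\xrightarrow{p}\Delta$ induces the identity on $F$ and has finite image. This contradicts Theorem \ref{rigid}, so there are no lifts. Assume now that $n\ge1$.

\medskip\noindent
{\bf\boldmath Step 1) The map $p$ factors through $P$.}
Let $t\in PB_n(S_g)$ be supported in $D$. Then $p(t)\in\Pi$. Any two orientation-preserving embeddings of a disk in $S_g$ are ambient isotopic \cite[Chapter 8, Section 3]{Hir}. So each element of $F$ has a representative that is the identity on $D$. Its class $f\in\Gamma$ commutes with $t$, and hence $p(f)\in\Delta$ commutes with $p(t)$. Thus the centralizer of $p(t)$ in $\Delta$ maps onto the noncyclic group $F$. By (T2), $p(t)=1$.

By Lemma \ref{collide}, $p=q\circ P$ for a homomorphism $q:E_n\to E$, and $q$ commutes with the projections to $G$.

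\medskip\noindent
{\bf\boldmath Step 2) The map $q$ is inner on the diagonal.}
Define $\phi:E\to E$ by $\phi(e)=q(e,\dots,e)$. It induces the identity on $G$, so it maps $\Delta$ into $\Delta$ and induces the identity on $F$. By Theorem \ref{rigid}, it agrees on $\Delta$ with conjugation by some $h\in\Delta$. The endomorphism $\psi(e)=h^{-1}\phi(e)h$ of $E$ then fixes $\Pi$ pointwise. For $e\in E$ and $\gamma\in\Pi$ we get
\[
\psi(e)\,\gamma\,\psi(e)^{-1}=\psi(e\gamma e^{-1})=e\gamma e^{-1}.
\]
By (M2), $\psi(e)=e$. So $q(e,\dots,e)=heh^{-1}$ for all $e\in E$.

\medskip\noindent
{\bf\boldmath Step 3) The map $q$ depends on one coordinate.}
Let $N_j\le\Pi$ be the image under $q$ of the $j$th factor of $\Pi^n$. These subgroups commute with one another, and they generate $\Pi$ by Step 2. Since $\Pi$ is nonabelian, some $N_i$ is nonabelian. For $j\ne i$, every element of $N_j$ centralizes $N_i$, so $N_j=1$ by (T2). Now $(e_1,\dots,e_n)\in E_n$ differs from $(e_i,\dots,e_i)$ by an element of $\Pi^n$ with trivial $i$th coordinate. Therefore
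\[
q(e_1,\dots,e_n)=q(e_i,\dots,e_i)=he_ih^{-1},
\]
which says that $p=h\,p_i\,h^{-1}$.

\medskip
Finally, let $h\in E$ and $i$ be arbitrary. The map $h\,p_i\,h^{-1}$ induces conjugation by $\bar h$ on $G$, so it is a lift exactly when $\bar h\in Z(G)$. The induced map on $\Pi^n$ is conjugation by $h$ on the $i$th factor and is trivial on the others. This determines $i$, and it determines $h$ by (M2).
\end{proof}

This completes the proof of Theorem \ref{main}.

\subsection{The unordered case}

\begin{proof}[\bf Proof of Theorem \ref{general} 2)]
A section over $B'_{G,n}$ gives a homomorphism $p':\Gamma'\to E$ whose restriction to $\Gamma$ is a lift. By Theorem \ref{lifts}, $\Gamma\cap\ker p'=\ker p_i$ for some $i$. Hence $\ker p_i$ is normal in $\Gamma'$. Choose $j\ne i$. A half-twist in $D$ that exchanges $x_i$ and $x_j$ lies in $\Gamma'$ and conjugates $\ker p_i$ to $\ker p_j$. But these two kernels differ, because $P$ is surjective. This is a contradiction.
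\end{proof}

\subsection{The hyperelliptic case}

The abelian group $F$ permutes the $2g+2$ edge midpoints of $S_g$ transitively. The involution $\tau=\bar a$ fixes one of them, so it fixes them all. By the Riemann--Hurwitz formula, $\tau$ is a hyperelliptic involution. Its centralizer in $\Mod_g$ is the hyperelliptic mapping class group $\mathcal H_g$. This group contains $F$, and its center is $\langle\tau\rangle$ \cite[Sections 3.4 and 9.4]{FM}.

Theorem \ref{general} therefore applies to $G=\mathcal H_g$. The universal hyperelliptic bundle with $n$ ordered points has exactly $2n$ homotopy classes of sections. They are represented by the $s_i$ and their hyperelliptic conjugates, whose lifts are $p_i$ and $a\,p_i\,a^{-1}$. Since $\mathcal H_2=\Mod_2$, this also describes the $2n$ classes in Theorem \ref{main}. With $n>1$ unordered points there is no section.

\end{document}
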